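\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Lipschitz $\infty$-Minimal Maps of Arbitrary Rank}
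\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 35J47, 49K20; Secondary 35D40, 49J99}

\keywords{$\infty$-Harmonic maps, $\infty$-Minimal maps, Absolute Minimals, Vector-valued Calculus of Variations in $L^\infty$, Baire category.}

\begin{abstract}
Katzourakis proved that a $C^2$ immersion $u:\Om\sub\R^n\to\R^N$ solves the $\infty$-Laplace system
\[
\De_\infty u\ :=\ \Big(Du\ot Du\,+\,|Du|^2[Du]^\bot\!\ot I\Big):D^2u\ =\ 0
\]
exactly when it is $\infty$-Minimal for the functional $\|Du\|_{L^\infty(\Om)}$. We remove both the rank and the smoothness assumption: a locally Lipschitz map is $\infty$-Minimal if and only if it solves the system in a pointwise sense of viscosity type. For $C^2$ maps this means that the system holds classically wherever the rank of $Du$ is locally constant, which settles his conjecture on submersions. At the remaining points the classical system can fail, even for real analytic Absolute Minimals. For $n,N\geq2$ we also show that every Lipschitz boundary datum has an $\infty$-Minimal extension of least energy, and has extensions which are Absolute Minimals with energy arbitrarily close to the least.
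\end{abstract}

\maketitle

\section{Introduction}\label{section1}

The subject of this paper is the variational meaning of the $\infty$-Laplace system
\begin{equation}\label{1.1}
\De_\infty u\ :=\ \Big(Du\ot Du\,+\,|Du|^2[Du]^\bot\!\ot I\Big):D^2u\ =\ 0
\end{equation}
for maps $u:\Om\sub\R^n\to\R^N$. The norm is the Euclidean one, and $[Du]^\bot$ projects orthogonally on the complement of the range of $Du$. Katzourakis obtained \eqref{1.1} in \cite{K1} as the formal limit of the $p$-Laplacian. Its two summands are perpendicular, so it splits into a \emph{tangential} and a \emph{normal} system:
\begin{equation}\label{1.2}
Du\,D\big(|Du|^2\big)\ =\ 0,\qquad |Du|^2[Du]^\bot\De u\ =\ 0.
\end{equation}

For $N=1$ the variational side is completely understood. Following Aronsson \cite{A}, a locally Lipschitz $u$ is an \emph{Absolute Minimal} if
\begin{equation}\label{1.3}
\left.
\begin{array}{l}
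\mO\Subset\Om,\\
\phi\in W^{1,\infty}_0(\mO)^N
\end{array}
\right\}\ \ \Longrightarrow\ \ \|Du\|_{L^\infty(\mO)}\ \leq\ \|D(u+\phi)\|_{L^\infty(\mO)}.
\end{equation}
Scalar Absolute Minimals exist for all Lipschitz boundary data, and they are precisely the viscosity solutions of $\De_\infty u=0$ (Jensen \cite{J}; see also \cite{CEG}).

For $N\geq2$, smooth solutions of \eqref{1.1} need not satisfy \eqref{1.3} \cite{KS}. In \cite{K2} Katzourakis introduced \emph{$\infty$-Minimal maps}. These minimize under two kinds of variations: those with a fixed direction and zero boundary values, and those normal to the image with free boundary values. His main result \cite[Theorem 2.2]{K2} says that $\infty$-Minimal $C^2$ maps of full rank solve \eqref{1.1}, and that the converse holds for immersions. He conjectured the converse for submersions.

Ayanbayev and Katzourakis \cite[Theorem 4]{AK1} extended this to general Hamiltonians $H$. They treated the normal system in any rank, by keeping only those normal vectors which extend to $C^1$ normal fields. Their maps are still $C^2$. Their converse for the tangential system assumes that $H_P$ has full rank, and its proof uses a left inverse of $H_P$, so it applies in rank $n$ (see Remark \ref{rem:H}). Below $C^2$ regularity, it is known that $C^1$ solutions of $|Du|=c$ minimize under the first kind of variations \cite{K3}.

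We prove the equivalence with no assumption on rank or smoothness. In Definition \ref{def2} we interpret the tangential system as a first order equation for the energy density $|Du|^2$, to be tested by Lipschitz functions touching from above, and we test the normal system against normal fields. Theorem \ref{th1} states that \emph{a locally Lipschitz map is $\infty$-Minimal if and only if it is a solution in this sense}. For $N=1$ these solutions are the viscosity solutions. A $C^2$ map turns out to be $\infty$-Minimal exactly when it solves \eqref{1.1} on the open dense set where $\rk(Du)$ is locally constant. This proves the conjecture of \cite{K2}. It is also optimal: on the complement of that set \eqref{1.1} can fail, even for a real analytic Absolute Minimal (Examples \ref{ex1} and \ref{ex2}).

In Section \ref{section3} we turn to the Dirichlet problem for $n,N\geq2$. For every Lipschitz datum we find an $\infty$-Minimal map which also minimizes $\|Du\|_{L^\infty(\Om)}$. We also show that Absolute Minimals in the sense of \eqref{1.3} exist for every Lipschitz datum, and are in fact uniformly dense among all Lipschitz extensions. Their existence was known for $\min\{n,N\}=1$ \cite{BJW}, and the general case is recorded as open in \cite{M}. The result has a limitation. The Absolute Minimals we construct have energy as close to the least one as we wish, but we reach the least energy only under an additional condition (Corollary \ref{cor1}).

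We end with some related work and with the origin of our tools. A different principle, based on special affine variations, characterizes the system in \cite{AK2}, also for nonsmooth solutions. Global minimizers and critical points are described by $1$-currents in \cite{KM,M}, and the operator norm is studied in \cite{SS}. Our Lemma \ref{l0} is an elementary case of the semi-differentiability theorem of \cite{K4}, which characterizes Lipschitz minimizers by an inequality over all variations. Testing by touching functions is the idea of viscosity solutions \cite{BCD}. Section \ref{section3} uses the Baire category method \cite{DM} and the spirals of Nash \cite{N}. The former was applied to \eqref{1.1} in \cite{CKP} to construct another kind of generalized solution. Lemma \ref{l6} is in the spirit of the flattening of Lipschitz maps on unrectifiable sets \cite{B}.

\subsection{Preliminaries}\label{prelim}
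Throughout, $\Om\sub\R^n$ and $\mO$ are nonempty open sets, and $\mB_r(x)$ is an open ball. Vectors are columns, $P:Q=\operatorname{tr}(P^\top Q)$ and $|P|^2=P:P$, while $\|P\|$ is the operator norm. For a vector $m\neq0$ we have $[m]^\bot=I-m\ot m/|m|^2$. We identify $W^{1,\infty}_{\rm loc}$ with the locally Lipschitz functions. For bounded $\mO$, the space $W^{1,\infty}_0(\mO)$ consists of the Lipschitz functions on $\R^n$ which vanish outside $\mO$. We use freely that the gradient of a Lipschitz map vanishes a.e.\ on its zero set, and that a continuous upper bound for $|Dw|$ on an open set is preserved under uniform limits.

For $u\in W^{1,\infty}_{\rm loc}(\Om)^N$ we set
\[
E:=|Du|^2,\qquad E^*(x):=\lim_{r\to0}\,\esssup_{\mB_r(x)}E .
\]
Then $E^*$ is upper semicontinuous, and $E\leq E^*$ a.e. The sets
\[
A_r(x)\ :=\ \big\{y\in\mB_r(x)\ :\ E(y)>E^*(x)-r\big\}
\]
have positive measure and shrink as $r$ decreases. For a function $F$ which is bounded and measurable near $x$, we define its \emph{lower limit along the energy} by
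\[
\low(F;x)\ :=\ \lim_{r\to0}\,\essinf_{A_r(x)}F .
\]
If $F$ is continuous at $x$, this is $F(x)$. A function $\psi$ \emph{touches $E^*$ from above at $x$} if $\psi\geq E^*$ near $x$ and $\psi(x)=E^*(x)$. If $E$ is continuous, its superdifferential $D^+E(x)$ is the set of all $D\psi(x)$ with $\psi\in C^1$ touching $E$ from above at $x$ \cite[Chapter II]{BCD}.

We write $\Gamma([Du]^\bot)$ for the set of $\nu\in W^{1,\infty}_{\rm loc}(\Om)^N$ with $\nu^\top Du=0$ a.e. Finally, for $u\in C^1(\Om)^N$ we let $\Om_u$ be the open set of points near which $\rk(Du)$ is constant. It is dense in $\Om$, because the rank is lower semicontinuous and takes finitely many values.

\section{Variational Structure of Lipschitz $\infty$-Harmonic Maps}\label{section2}

The minimality notion is that of \cite[Definition 2.1]{K2}, now stated for Lipschitz maps of any rank.

\begin{definition}\label{def1}
Let $u\in W^{1,\infty}_{\rm loc}(\Om)^N$.

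\smallskip\noindent(i) $u$ is a \emph{Rank-One Absolute Minimal} if
\[
\|Du\|_{L^\infty(\mO)}\ \leq\ \|D(u+g\xi)\|_{L^\infty(\mO)}
\]
for all $\mO\Subset\Om$, $g\in W^{1,\infty}_0(\mO)$ and $\xi\in\mS^{N-1}$.

\smallskip\noindent(ii) $u(\Om)$ has \emph{$\infty$-Minimal Area} if
\[
\|Du\|_{L^\infty(\mO)}\ \leq\ \|D(u+\nu)\|_{L^\infty(\mO)}
\]
for all $\mO\Subset\Om$ and $\nu\in\Gamma([Du]^\bot)$.

\smallskip\noindent(iii) $u$ is \emph{$\infty$-Minimal} if both (i) and (ii) hold.
\end{definition}

The scalar factor in the variations $h\nu$ of \cite{K2} has been absorbed in $\nu$. To interpret \eqref{1.2}, note that for $\nu\in\Gamma([Du]^\bot)$ the distribution $\nu^\top\De u$ is the locally bounded function $-Du:D\nu$.

\begin{definition}\label{def2}
Let $u\in W^{1,\infty}_{\rm loc}(\Om)^N$.

\smallskip\noindent(i) $u$ is \emph{tangentially $\infty$-Harmonic} if
\begin{equation}\label{2.1}
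\low\big(\xi^\top Du\,D\psi\,;x\big)\ \leq\ 0
\end{equation}
whenever $x\in\Om$, $\xi\in\mS^{N-1}$ and $\psi$ is a Lipschitz function touching $E^*$ from above at $x$.

\smallskip\noindent(ii) $u$ is \emph{normally $\infty$-Harmonic} if
\begin{equation}\label{2.2}
\low\big(-Du:D\nu\,;x\big)\ \leq\ 0
\end{equation}
whenever $x\in\Om$ and $\nu\in\Gamma([Du]^\bot)$.

\smallskip\noindent(iii) $u$ is a \emph{generalized solution} of \eqref{1.1} if both (i) and (ii) hold.
\end{definition}

The signs of $\xi$ and $\nu$ are arbitrary, so \eqref{2.1} and \eqref{2.2} each say that zero lies between a lower and an upper limit. Smooth test functions would not suffice in (i). The cone $u(x)=|x|$ passes every smooth test, and is ruled out by $\psi(x)=1+|x|$.

\begin{theorem}[Variational Structure in arbitrary rank]\label{th1}
Let $n,N\geq1$ and $u\in W^{1,\infty}_{\rm loc}(\Om)^N$.

\smallskip\noindent{\rm(i)} The map $u$ is $\infty$-Minimal if and only if it is a generalized solution of \eqref{1.1}. More precisely, $u$ is a Rank-One Absolute Minimal if and only if it is tangentially $\infty$-Harmonic, and $u(\Om)$ has $\infty$-Minimal Area if and only if $u$ is normally $\infty$-Harmonic.

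\smallskip\noindent{\rm(ii)} If $u\in C^1(\Om)^N$, then $u$ is a Rank-One Absolute Minimal if and only if
\begin{equation}\label{2.3}
Du(x)\,p\ =\ 0\qquad\text{for all }x\in\Om\text{ and }p\in D^+\big(|Du|^2\big)(x).
\end{equation}

\noindent{\rm(iii)} If $u\in C^2(\Om)^N$, then $u$ is a Rank-One Absolute Minimal if and only if $Du\ot Du:D^2u=0$ on $\Om$, and $u(\Om)$ has $\infty$-Minimal Area if and only if $|Du|^2[Du]^\bot\De u=0$ on $\Om_u$. Consequently,
\[
u\text{ is $\infty$-Minimal}\quad\Longleftrightarrow\quad\De_\infty u=0\ \text{ on }\Om_u.
\]
Statements {\rm(ii)} and {\rm(iii)} remain true if only $C^1$ variations are admitted, as in \cite{K2}.
\end{theorem}

Thus every classical solution of \eqref{1.1} is $\infty$-Minimal. For maps of constant rank, submersions included, $\Om_u=\Om$ and the two notions coincide. By (i), $\infty$-Minimality is a local property. For $N=1$ we have $Du:D\nu=0$ a.e.\ for every normal field, and Definition \ref{def1}(i) is \eqref{1.3}. So by (i) and Jensen's theorem, scalar generalized solutions are exactly the viscosity solutions.

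We divide the proof into six lemmas. The first one linearizes the functional.

\begin{lemma}\label{l0}
Let $\mO\Subset\Om$, let $\phi\in W^{1,\infty}(\mO)^N$ and set $M:=\esssup_\mO E$. Consider the condition
\begin{equation}\label{2.4}
Du:D\phi\ \leq\ -c\quad\text{a.e.\ on }\mO\cap\{E>\lambda\},\ \text{ for some }c>0,\ \lambda<M.
\end{equation}
If $\|D(u+\phi)\|^2_{L^\infty(\mO)}<M$, then \eqref{2.4} holds. If \eqref{2.4} holds, then we have $\|D(u+t\phi)\|^2_{L^\infty(\mO)}<M$ for all small $t>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l0}]
If $|Du+D\phi|^2\leq M-3c$ a.e.\ on $\mO$, then a.e.\ on $\mO\cap\{E>M-c\}$ we have
\[
2\,Du:D\phi\ \leq\ |Du+D\phi|^2-E\ \leq\ -2c.
\]
Conversely, assume \eqref{2.4} and let $0<t<1$. Then $|Du+tD\phi|^2$ is at most $M-2ct+Ct^2$ a.e.\ on $\mO\cap\{E>\lambda\}$, and at most $\lambda+Ct$ a.e.\ on the rest of $\mO$.
\end{proof}

\begin{lemma}\label{l1}
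A Rank-One Absolute Minimal is tangentially $\infty$-Harmonic. Moreover, minimality under $C^1$ variations $g\xi$ implies \eqref{2.1} for $C^1$ test functions.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l1}]
Suppose that \eqref{2.1} fails for some $x,\xi,\psi$. Put $m:=E^*(x)$ and $\tilde\psi(y):=\psi(y)+|y-x|^2$. There are $c>0$ and $r\in(0,1)$ such that $\mB_r(x)\Subset\Om$, $\psi\geq E^*$ on $\overline{\mB_r(x)}$, and
\begin{equation}\label{2.5}
\xi^\top Du\,D\tilde\psi\ \geq\ c\quad\text{a.e.\ on }A_r(x).
\end{equation}
Let $\tau:=r^2/8$, and let $\mO$ be the component of $\mB_r(x)\cap\{\tilde\psi<m+\tau\}$ which contains $x$. Take $\zeta\in C^\infty_c(\mB_r(x))$ with $\zeta=1$ on $\mB_{r/2}(x)$, and define
\[
g\ :=\ \zeta\,(m+\tau-\tilde\psi)\quad\text{on }\overline\mO.
\]
Then $g=0$ on $\p\mO$, and $g$ is $C^1$ if $\psi$ is. Almost everywhere on $\mO\setminus\mB_{r/2}(x)$ we have
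\[
E\ \leq\ \tilde\psi-r^2/4\ <\ m-\tau .
\]
Hence $\mO\cap\{E>m-\tau\}$ is contained in $\mB_{r/2}(x)\cap A_r(x)$, up to a null set. There $Dg=-D\tilde\psi$, and \eqref{2.5} gives $Du:D(g\xi)\leq-c$. Since $\esssup_\mO E\geq m>m-\tau$, Lemma \ref{l0} shows that $u+tg\xi$ has smaller energy than $u$ on $\mO$ for small $t>0$. This is a contradiction.
\end{proof}

The converse is the step at which \cite{K2} and \cite{AK1} need a left inverse. We avoid it by building a test function out of the competitor.

\begin{lemma}\label{l2}
A tangentially $\infty$-Harmonic map is a Rank-One Absolute Minimal.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l2}]
Suppose that $u+g\xi$ has smaller energy than $u$ on $\mO\Subset\Om$, where $g\in W^{1,\infty}_0(\mO)$. By Lemma \ref{l0} there are $c>0$ and $\lambda$ such that $S:=\mO\cap\{E>\lambda\}$ has positive measure and
\begin{equation}\label{2.6}
\xi^\top Du\,Dg\ \leq\ -c\quad\text{a.e.\ on }S.
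\end{equation}
Since $Dg=0$ a.e.\ on $\{g=0\}$, we have $g\neq0$ a.e.\ on $S$. So there is $y_0\in\mO$ with $E^*(y_0)>\lambda$ and $g(y_0)\neq0$. Replacing $(g,\xi)$ by $(-g,-\xi)$ if necessary, we may assume $g(y_0)>0$.

For $k>0$ consider the upper semicontinuous function
\[
(E^*-\lambda)\exp(kg)\quad\text{on }\overline\mO .
\]
Its values on $\p\mO$ are bounded and do not depend on $k$, while its value at $y_0$ tends to infinity with $k$. Fix $k$ so large that its maximum $\kappa>0$ is attained at some $x\in\mO$. Then $E^*(x)>\lambda$, and the Lipschitz function
\[
\psi\ :=\ \lambda+\kappa\exp(-kg)
\]
touches $E^*$ from above at $x$. For small $r$ we have $A_r(x)\sub S$. By \eqref{2.6}, a.e.\ on $A_r(x)$,
\[
\xi^\top Du\,D\psi\ =\ -k\kappa\exp(-kg)\,\xi^\top Du\,Dg\ \geq\ ck\kappa\exp\big(-k\|g\|_{L^\infty}\big)\ >\ 0 .
\]
This contradicts \eqref{2.1}.
\end{proof}

\begin{lemma}\label{l3}
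The image $u(\Om)$ has $\infty$-Minimal Area if and only if $u$ is normally $\infty$-Harmonic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l3}]
If \eqref{2.2} fails for $x$ and $\nu$, then $Du:D\nu\leq-c<0$ a.e.\ on $A_r(x)$ for some small $r$. This is \eqref{2.4} with $\mO=\mB_r(x)$ and $\lambda=E^*(x)-r$. Hence $u+t\nu$ has smaller energy than $u$ on $\mO$ for small $t>0$.

Conversely, if $u+\nu$ has smaller energy than $u$ on some $\mO$, then \eqref{2.4} holds for $\phi=\nu$. Choose $x\in\mO$ with $E^*(x)>\lambda$. For small $r$ we have $A_r(x)\sub\mO\cap\{E>\lambda\}$, so \eqref{2.2} fails at $x$.
\end{proof}

It remains to identify Definition \ref{def2} for regular maps.

\begin{lemma}\label{l4}
For $u\in C^1(\Om)^N$, condition \eqref{2.3} is equivalent to the validity of \eqref{2.1} for all $C^1$ test functions, and also to its validity for all Lipschitz test functions.
\end{lemma}

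\begin{proof}[Proof of Lemma \ref{l4}]
Here $E^*=E$. For $\psi\in C^1$, \eqref{2.1} reads $\xi^\top Du(x)D\psi(x)\leq0$. As $\xi$ is arbitrary, the first equivalence follows.

Now assume \eqref{2.3}, and suppose that \eqref{2.1} fails at $x$ for a Lipschitz $\psi$. Each $A_r(x)$ is a neighbourhood of $x$, and $Du$ is continuous. Hence, for some $c>0$,
\[
\xi^\top Du(x)\,D\psi(y)\ \geq\ c\quad\text{for a.e.\ }y\text{ near }x .
\]
Mollifications $\psi_j$ of $\psi$ satisfy the same inequality on a fixed ball around $x$. They have bounded gradients and converge uniformly to $\psi$. Since $E-\psi-|\cdot-x|^2$ has a strict local maximum at $x$, the functions $E-\psi_j-|\cdot-x|^2$ have local maxima at points $x_j\to x$. Then
\[
p_j:=D\psi_j(x_j)+2(x_j-x)\ \in\ D^+E(x_j),\qquad \liminf_{j\to\infty}\,\xi^\top Du(x_j)\,p_j\ \geq\ c,
\]
which contradicts \eqref{2.3}.
\end{proof}

The last lemma is essentially the case $H=|P|^2$ of \cite[Theorem 4(II)]{AK1}.

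\begin{lemma}\label{l5}
A map $u\in C^2(\Om)^N$ is normally $\infty$-Harmonic if and only if it solves $|Du|^2[Du]^\bot\De u=0$ on $\Om_u$. It suffices to test \eqref{2.2} with $C^1$ normal fields.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l5}]
The factor $|Du|^2$ can be dropped, since $u$ is constant near any point of $\Om_u$ at which $Du=0$. For $\nu\in\Gamma([Du]^\bot)$, the divergence of $\nu^\top Du=0$ gives $-Du:D\nu=\nu^\top\De u$ a.e., and the right side is continuous. So \eqref{2.2} for $\pm\nu$ means $\nu^\top\De u\equiv0$.

If $[Du]^\bot\De u=0$ on $\Om_u$, then $\nu^\top\De u$ vanishes on this dense set, and hence on $\Om$. Conversely, $[Du]^\bot$ is of class $C^1$ on $\Om_u$. Thus we may take $\nu=\zeta[Du]^\bot a$ with arbitrary $\zeta\in C^\infty_c(\Om_u)$ and $a\in\R^N$, which gives $[Du]^\bot\De u=0$ on $\Om_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
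Part (i) consists of Lemmas \ref{l1}, \ref{l2} and \ref{l3}. Part (ii) follows from Lemmas \ref{l1}, \ref{l2} and \ref{l4}. For $u\in C^2$ we have $D^+E(x)=\{DE(x)\}$, so \eqref{2.3} is the equation $Du\ot Du:D^2u=0$. By continuity it holds on $\Om$ as soon as it holds on $\Om_u$. With Lemmas \ref{l3} and \ref{l5} this gives (iii). In (ii) and (iii), the equations were derived from minimality using $C^1$ variations only, which proves the last assertion.
\end{proof}

\subsection{Failure of the classical system on interfaces}
In Theorem \ref{th1}(iii), the set $\Om_u$ cannot be replaced by $\Om$. The first example shows that admitting all variations with zero boundary values does not help.

\begin{example}\label{ex1}
On $\Om=\{x\in\R^2:x_1>0\}$ let
\[
u(x)\ :=\ (x_1,|x|)^\top .
\]
Then $|Du|^2=2$ and $\det Du=x_2/|x|$. Hence $\Om_u=\Om\cap\{x_2\neq0\}$, and $u$ is $\infty$-Minimal by Theorem \ref{th1}. On the axis $\{x_2=0\}$ the range of $Du$ is spanned by $(1,1)^\top$, whereas $\De u=(0,1/x_1)^\top$. So $\De_\infty u\neq0$ at every point of the axis.

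We claim that $u$ is even an Absolute Minimal. Let $\mO\Subset\Om$, which we may assume to be connected, and suppose that $\|D(u+\phi)\|_{L^\infty(\mO)}<\sqrt2$ for some $\phi\in W^{1,\infty}_0(\mO)^2$. If $\mO$ meets the axis, it contains an open segment of the axis with endpoints on $\p\mO$. Along this segment $u$ is affine with speed $\sqrt2$, and $u+\phi$ has the same end values but a smaller Lipschitz constant. This is impossible.

Otherwise, by symmetry, $\mO\sub\{x_2>0\}$. Lemma \ref{l0} gives $Du:D\phi\leq-c<0$ a.e.\ on $\mO$. A direct computation shows that $\Div(Du/x_2)=0$ for $x_2>0$. Therefore, for $t>0$,
\[
c\int_{\mO\cap\{x_2>t\}}\frac{dx}{x_2}\ \leq\ -\int_{\{x_2>t\}}\frac{Du:D\phi}{x_2}\,dx\ =\ \int_{\{x_2=t\}}\frac{\phi^\top D_2u}{t}\,dx_1 .
\]
On $\{x_2=t\}$ we have $|D_2u|=t/|x|$ and $|\phi|\leq Ct$, and $\phi$ has compact support in $\Om$. So the right side tends to zero with $t$, while the left side does not.
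\end{example}

Nor can $\Om_u$ be replaced by a set of full measure.

\begin{example}\label{ex2}
Let $K\sub\R$ be a Cantor set of positive length. Choose $\varrho\in C^\infty(\R)$ with $1\leq\varrho\leq2$, $0\leq\varrho'\leq1$ and $\{\varrho'=0\}=K$, and let $F'=(6-\varrho^2-\varrho'^2)^{1/2}$. The smooth map
\[
u(x)\ :=\ \big(\varrho(x_2)\cos x_1,\ \varrho(x_2)\sin x_1,\ x_3+F(x_2)\big)^\top
\]
of $\R^3$ satisfies $|Du|^2=7$ and $|\det Du|=\varrho\varrho'$. Hence $\Om_u=\{x_2\notin K\}$ and $u$ is $\infty$-Minimal. For $x_2\in K$ we have $\varrho'=\varrho''=0$, because $K$ has no isolated points. There the vector $a=(\cos x_1,\sin x_1,0)^\top$ is normal and $a^\top\De u=-\varrho\neq0$. Thus \eqref{1.1} fails on a set of positive measure.
\end{example}

\section{Connections to Absolute Minimals and the Dirichlet Problem}\label{section3}

In this section $n,N\geq2$, the set $\Om$ is bounded, and $b:\R^n\to\R^N$ is Lipschitz. For $L\geq0$ let
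\[
X_L\ :=\ \big\{u\in b+W^{1,\infty}_0(\Om)^N\ :\ \|Du\|_{L^\infty(\Om)}\leq L\big\},
\]
with the uniform metric. This set is convex, and compact by the Arzel\`a--Ascoli theorem. Let $L_0$ be the least $L$ with $X_L\neq\emptyset$, so that $X_{L_0}$ is the set of global minimizers.

Given $L\geq L_0$, the \emph{slack set} $U=U_L$ is the union of all balls $B\sub\Om$ such that $\|Dv\|_{L^\infty(B)}<L$ for some $v\in X_L$. Clearly $U=\Om$ if $L>L_0$. If $U\neq\emptyset$, we cover it by a sequence of such balls, with corresponding maps $v_1,v_2,\dots$. Then $v_*:=\sum_k2^{-k}v_k\in X_L$ satisfies
\begin{equation}\label{3.1}
\|Dv_*\|_{L^\infty(C)}\ <\ L\quad\text{for every compact }C\sub U.
\end{equation}

\begin{theorem}[Minimality of typical maps]\label{th2}
For every $L\geq L_0$ there is a dense $G_\delta$ subset of $X_L$ whose elements $u$ have the following properties.

\smallskip\noindent{\rm(i)} $u$ is $\infty$-Minimal, and $\|Du\|_{L^\infty(B)}=L$ for every ball $B\sub\Om$.

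\smallskip\noindent{\rm(ii)} If $\mO\sub\Om$ and $\overline\mO$ contains no connected component of $U$, then
\[
\|Du\|_{L^\infty(\mO)}\ \leq\ \|D(u+\phi)\|_{L^\infty(\mO)}\quad\text{for all }\phi\in W^{1,\infty}_0(\mO)^N .
\]
\end{theorem}

No component of $\Om$ is compactly contained in $\Om$. Theorems \ref{th1} and \ref{th2} therefore give the following.

\begin{corollary}[Existence]\label{cor1}
Let $n,N\geq2$, let $\Om$ be bounded and let $b$ be Lipschitz.

\smallskip\noindent{\rm(i)} The system \eqref{1.1} has a generalized solution with $u=b$ on $\p\Om$ which is $\infty$-Minimal and has the least energy $L_0$.

\smallskip\noindent{\rm(ii)} For every $L>L_0$, the maps which are both Absolute Minimals and $\infty$-Minimal form a residual subset of $X_L$. In particular, they are uniformly dense in $b+W^{1,\infty}_0(\Om)^N$.

\smallskip\noindent{\rm(iii)} These maps are also residual in $X_{L_0}$, provided that no component of $U_{L_0}$ is compactly contained in $\Om$.
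\end{corollary}

We do not know whether the proviso in (iii) can be removed. The typical maps in (ii) do not minimize on $\Om$ itself. Hence, for $n,N\geq2$, the restriction $\mO\Subset\Om$ in \eqref{1.3} cannot be discarded (compare the discussion of this point in the introduction of \cite{K4}). Existence of maps which minimize on \emph{every} open $\mO\sub\Om$ is not settled here.

The idea behind (ii) of Theorem \ref{th2} is as follows. We flatten a given map near a long zigzag curve, and insert there a fast spiral whose gradient has norm almost $L$. Any domain which contains one end of the curve and avoids the other must then have a boundary point where the spiral runs tangentially. At such a point the energy cannot be lowered.

We call $(p,q,\rho)$ \emph{admissible} if $p\neq q$, $\rho>0$, and the closed $\rho$-neighbourhood of the segment $[p,q]$ lies in $U$.

\begin{lemma}[Flattening]\label{l6}
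Let $(p,q,\rho)$ be admissible, $u_0\in X_L$ and $\e>0$. Then there are $v\in X_L$ and an open subset $W$ of the $\rho$-neighbourhood of $[p,q]$ such that
\[
\|v-u_0\|_{L^\infty}<\e,\qquad |Dv|\leq\e\ \text{ a.e.\ on }W,
\]
and $W$ contains a smooth embedded planar arc from a point of $\mB_\rho(p)$ to a point of $\mB_\rho(q)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l6}]
Choose Euclidean coordinates with $p=0$ and $q=\ell e_1$, $\ell>0$. Let $C_s$ be the open $s$-neighbourhood of $[p,q]$. We first replace $u_0$ by $(1-t)u_0+tv_*$ with $t>0$ small. By \eqref{3.1} we may thus assume that $|Du_0|\leq L'<L$ a.e.\ on $C_\rho$.

Fix $\alpha\in(0,\pi/4)$ with $3\alpha L\leq\e$, and set $m_\pm:=\cos\alpha\,e_1\pm\sin\alpha\,e_2$. Let $a>0$ be small. In the $x_1x_2$-plane, let $Z$ be the graph of a continuous piecewise affine function $[0,\ell]\to[-a/2,a/2]$ with finitely many pieces, all of slope $\pm\cot\alpha$. Write $Z=Z_+\cup Z_-$, where $Z_\pm$ is the union of the closed edges orthogonal to $m_\pm$. The sets $J_\pm:=\{m_\pm^\top x:x\in Z_\pm\}$ are finite. We choose, in this order, smooth functions $\kappa_0,\kappa_+,\kappa_-:\R\to\R$ with derivatives in $[0,1]$ such that:
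\begin{itemize}
\item $|\kappa_0|\leq2a$, and $\kappa_0'=1$ on $[-a,a]$;
\item $|\kappa_+|\leq a/8$, and $\kappa_+'=1$ within distance $2\delta$ of $J_+$, for some $\delta\in(0,a/8)$;
\item $|\kappa_-|\leq\delta$, and $\kappa_-'=1$ near $J_-$.
\end{itemize}
Define
\[
\Pi_0(x):=x-\sum_{i=2}^n\kappa_0(x_i)e_i,\qquad\Pi_\pm(x):=x-\kappa_\pm(m_\pm^\top x)\,m_\pm ,
\]
and $\Pi:=\Pi_0\circ\Pi_+\circ\Pi_-$. Each factor has a symmetric derivative with eigenvalues in $[0,1]$. Hence $\|D\Pi\|\leq1$. Also $|\Pi(x)-x|\leq3na$.

Let $x$ lie in a sufficiently small open neighbourhood $W$ of $Z$. Then the last $n-1$ coordinates of $\Pi_+(\Pi_-(x))$ lie in $(-a,a)$, and so
\[
D\Pi(x)\ =\ (e_1\ot e_1)\,(I-t_+m_+\ot m_+)\,(I-t_-m_-\ot m_-),\qquad t_\pm\in[0,1].
\]
Moreover $t_+=1$ near $Z_+$, because $\Pi_-$ moves points by at most $\delta$, and $t_-=1$ near $Z_-$. If $t_+=1$, then $\|D\Pi(x)\|\leq|[m_+]^\bot e_1|=\sin\alpha$. If $t_-=1$, then
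\[
\|D\Pi(x)\|\ \leq\ |[m_-]^\bot e_1|+|[m_-]^\bot m_+|\ =\ \sin\alpha+\sin2\alpha .
\]
Thus $\|D\Pi\|\leq3\alpha$ on $W$.

Take $\chi\in C^\infty_c(C_{\rho/2})$, independent of $a$, with $0\leq\chi\leq1$ and $\chi=1$ on $C_{\rho/4}$. Set
\[
v\ :=\ u_0+\chi\,(u_0\circ\Pi-u_0).
\]
For small $a$ we have $W\sub C_{\rho/4}$ and $\Pi(C_{\rho/2})\Subset C_\rho$. On $C_{\rho/2}$ we then have $|u_0\circ\Pi-u_0|\leq3naL'$. By mollifying $u_0$ we also get $|D(u_0\circ\Pi)|\leq L'\|D\Pi\|$ a.e.\ there. Consequently
\[
|Dv|\ \leq\ L'+3naL'\|D\chi\|_{L^\infty}\quad\text{a.e.\ on }C_{\rho/2},
\]
and $|Dv|\leq3\alpha L\leq\e$ a.e.\ on $W$. For small $a$ it follows that $v\in X_L$ and $\|v-u_0\|_{L^\infty}<\e$. As the arc we take the graph of a smooth function which is uniformly close to the one defining $Z$.
\end{proof}

The next lemma says that a variation cannot reduce the tangential derivatives at a point where its support is touched from outside. No regularity of the support is needed.

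\begin{lemma}[Tangency]\label{l7}
Near a point $z\in\R^n$, let $\phi$ and $\omega$ be $\R^N$-valued maps with $\phi$ Lipschitz and $\omega\in C^1$, and let $f$ be a $C^2$ function with $Df(z)\neq0$. Set $G:=\{\phi\neq0\}$. Suppose that $z\in\overline G$ and that, near $z$,
\[
f\leq f(z)\ \text{ on }G,\qquad|D\omega+D\phi|\leq\Lambda\ \text{ a.e.\ on }G .
\]
Then $\big|D\omega(z)[Df(z)]^\bot\big|\leq\Lambda$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l7}]
Replacing $f$ by $f-f(z)-|\cdot-z|^2$, we may assume that $f(z)=0$ and that $f(x)\leq-|x-z|^2$ for $x\in G$ near $z$. Since $G$ is open and $Df(z)\neq0$, we have $z\notin G$, that is $\phi(z)=0$. Near $z$ define
\[
A(x):=D\omega(z)\,[Df(x)]^\bot,\qquad Y:=A^\top\phi .
\]
Then $A$ is $C^1$, $Y$ is Lipschitz, and $Y^\top Df=0$. Almost everywhere on $G$,
\[
\Div Y\ =\ A:D\phi+\phi^\top\Div A\ \leq\ \Lambda|A|-A:D\omega+\phi^\top\Div A .
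\]
The right side is continuous, and at $z$ it equals $\Lambda|A(z)|-|A(z)|^2$. Suppose that $|A(z)|>\Lambda$. Then, for a small $r$, we have $\Div Y<0$ a.e.\ on $G\cap\mB_r(z)$, while $\Div Y=0$ a.e.\ on $\mB_r(z)\setminus G$.

Let $\zeta:=\max\{f+r^2/4,0\}$. On $\mB_r(z)$ the Lipschitz field $\zeta Y$ vanishes outside $\mB_{r/2}(z)$, and $Y^\top D\zeta=0$ a.e. Hence
\[
0\ =\ \int_{\mB_r(z)}\Div(\zeta Y)\ =\ \int_{G\cap\mB_r(z)}\zeta\,\Div Y .
\]
But $\zeta>0$ near $z$, and the open set $G$ meets every neighbourhood of $z$. So the last integral is negative, a contradiction.
\end{proof}

We now introduce the exceptional sets. Let $0<\Lambda<L$. For admissible $(p,q,\rho)$ and $\delta>0$, let $\mathcal F(p,q,\rho,\delta,\Lambda)$ be the set of those $u\in X_L$ for which some $w\in X_L$ satisfies
\begin{equation}\label{3.2}
|w-u|\geq\delta\ \text{ on }\mB_\rho(p),\quad w=u\ \text{ on }\mB_\rho(q),\quad|Dw|\leq\Lambda\ \text{ a.e.\ on }\{w\neq u\}.
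\end{equation}
For a ball $B\sub U$ and $a\in\mS^{N-1}$, let $\mathcal E(B,a,\Lambda)$ be the set of those $u\in X_L$ with $|a^\top Du|\leq\Lambda$ a.e.\ on $B$.

\begin{lemma}\label{l8}
Each of the sets $\mathcal E$ and $\mathcal F$ is closed and nowhere dense in $X_L$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l8}]
Clearly $\mathcal E$ is closed. Let $u_k\in\mathcal F$ converge to $u$, and let $w_k$ be as in \eqref{3.2}. By compactness, $w_k\to w\in X_L$ along a subsequence. The first two conditions in \eqref{3.2} pass to the limit. So does the third, since a closed ball in $\{w\neq u\}$ lies in $\{w_k\neq u_k\}$ for large $k$. Hence $\mathcal F$ is closed.

Fix $u_0\in X_L$ and $\mu\in(\Lambda,L)$. Let $\e>0$ be any number so small that
\begin{equation}\label{3.3}
\mu+2\e<L,\qquad\mu\sqrt{1-\e^2}>\Lambda+2\e .
\end{equation}
For each of the two sets, we find a map of $X_L$ outside it and within distance $2\e$ of $u_0$.

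\smallskip\noindent\emph{The set $\mathcal E$.} Apply Lemma \ref{l6} to a segment whose $\rho$-neighbourhood is compactly contained in $B$. Take $\chi\in C^\infty_c(W)$ with $0\leq\chi\leq1$ and $\chi=1$ on some ball, and let
\[
u\ :=\ v+\frac{\mu}{j}\,\chi\sin(jx_1)\,a .
\]
For large $j$, \eqref{3.3} shows that $u\in X_L$. On that ball we have $|a^\top Du|\geq\mu|\cos(jx_1)|-\e$ a.e., and this exceeds $\Lambda$ on a set of positive measure. So $u\notin\mathcal E$.

\smallskip\noindent\emph{The set $\mathcal F$.} Let $v$ and $W$ be given by Lemma \ref{l6}. We may assume that the arc lies in the $x_1x_2$-plane. Let $\gamma:[0,S]\to W$ be its arclength parametrization, extended smoothly a little beyond its endpoints, and let $m(s)$ be its unit normal in that plane. For small $r>0$, the formula
\[
x\ =\ \gamma(s)+y_2\,m(s)+\sum_{i=3}^ny_ie_i,\qquad y=(y_2,\dots,y_n),
\]
defines smooth coordinates $(s,y)$ on an open set $W'\sub W$ which contains the tube
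\[
T\ :=\ \{0\leq s\leq S,\ |y|\leq r\}.
\]
The gradients $Ds,Dy_2,\dots,Dy_n$ are mutually orthogonal. We have $|Dy_i|=1$ and $|Ds|=(1-k(s)y_2)^{-1}$, where $k$ is the signed curvature of $\gamma$. We take $r$ so small that $\big||Ds|^2-1\big|\leq\e$ on $T$, and that the end $T\cap\{s=S\}$ lies in $\mB_\rho(q)$.

With $K:=2S/r^2$, define on $W'$
\[
f\ :=\ s-\frac K2|y|^2,\qquad h\ :=\ y_2\exp(Ks).
\]
Then
\[
Df=Ds-K\sum_{i=2}^ny_iDy_i,\qquad Dh=\exp(Ks)\big(Dy_2+Ky_2Ds\big).
\]
Neither gradient vanishes. Moreover $|Df|\geq K|y_2|$ and $|Dh|\geq\exp(Ks)$. Therefore, on $T$,
\begin{equation}\label{3.4}
|Df^\top Dh|\ =\ K|y_2|\exp(Ks)\,\big||Ds|^2-1\big|\ \leq\ \e\,|Df|\,|Dh| .
\end{equation}
Take $\chi\in C^\infty_c(W')$ with $0\leq\chi\leq1$ and $\chi=1$ on $T$, and consider the spiral
\[
\omega\ :=\ \frac{\mu\,\chi}{j\,|Dh|}\,\big(\cos(jh),\,\sin(jh),\,0,\dots,0\big)^\top .
\]
As $j\to\infty$ we have $\omega\to0$ uniformly and
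\[
D\omega\ =\ \mu\,\chi\,\big(-\sin(jh),\,\cos(jh),\,0,\dots,0\big)^\top\!\ot\frac{Dh}{|Dh|}\ +\ O(1/j).
\]
Fix $j$ large. By \eqref{3.3}, the map $u:=v+\omega$ belongs to $X_L$, and it is within distance $2\e$ of $u_0$. By \eqref{3.3} and \eqref{3.4},
\begin{equation}\label{3.5}
\big|D\omega\,[Df]^\bot\big|\ >\ \Lambda+\e\quad\text{on }T.
\end{equation}

Suppose that some $w$ satisfies \eqref{3.2} for this $u$. Set $\phi:=w-u$ and $G:=\{\phi\neq0\}$. Then
\begin{equation}\label{3.6}
|D\omega+D\phi|\ =\ |Dw-Dv|\ \leq\ \Lambda+\e\quad\text{a.e.\ on }G\cap W .
\end{equation}
For small $s>0$ we have $\gamma(s)\in\mB_\rho(p)\sub G$. So the maximum of $f$ on the compact set $T\cap\overline G$ is positive. Let $z$ be a point where it is attained. On the parts $\{s=0\}$ and $\{|y|=r\}$ of $\p T$ we have $f\leq0$, by the choice of $K$. The part $\{s=S\}$ lies in $\mB_\rho(q)$, which does not meet $\overline G$. Hence $z$ is an interior point of $T$, and $f\leq f(z)$ on $G$ near $z$. By Lemma \ref{l7} and \eqref{3.6}, we get $|D\omega(z)[Df(z)]^\bot|\leq\Lambda+\e$. This contradicts \eqref{3.5}, so $u\notin\mathcal F$.
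\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $L>0$. Remove from $X_L$ all sets $\mathcal F$ with rational parameters. Remove also all sets $\mathcal E(B,a,\Lambda)$ for which $\Lambda$ and the centre and radius of $B$ are rational, and $a$ belongs to a fixed countable dense subset of $\mS^{N-1}$. By Lemma \ref{l8} and Baire's theorem, what remains is a dense $G_\delta$ set. Let $u$ belong to it. Then
\begin{equation}\label{3.7}
\|a^\top Du\|_{L^\infty(B)}\ =\ L\quad\text{for all balls }B\sub U\text{ and all }a\in\mS^{N-1}.
\end{equation}
A ball with $\|Du\|_{L^\infty(B)}<L$ would lie in $U$, contrary to \eqref{3.7}. This proves the second claim in (i). Note also that for $\mO\sub\Om$ and $\phi\in W^{1,\infty}_0(\mO)^N$,
\begin{equation}\label{3.8}
\|D(u+\phi)\|_{L^\infty(\mO)}<L\quad\Longrightarrow\quad u+\phi\in X_L\ \text{ and }\ \mO\sub U .
\end{equation}

\smallskip\noindent\emph{Rank-one variations.} Suppose that $u+g\xi$ has smaller energy than $u$ on $\mO$, where $g\in W^{1,\infty}_0(\mO)$. By \eqref{3.8}, $\mO\sub U$. Since $N\geq2$, there is a unit vector $a$ orthogonal to $\xi$. Then $a^\top D(u+g\xi)=a^\top Du$, and \eqref{3.7} gives $\|D(u+g\xi)\|_{L^\infty(\mO)}\geq L$. This is a contradiction.

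\smallskip\noindent\emph{Normal variations.} Let $\nu\in\Gamma([Du]^\bot)$. If $\nu(x)\neq0$ and $a:=\nu(x)/|\nu(x)|$, then a.e.\ near $x$
\[
|a^\top Du|\ =\ \big|(a-\nu/|\nu|)^\top Du\big|\ \leq\ L/2 .
\]
By \eqref{3.7}, it follows that $\nu=0$ on $U$. Now suppose that $\Lambda:=\|D(u+\nu)\|_{L^\infty(\mO)}<L$ for some $\mO\Subset\Om$. Then $\nu(x)\neq0$ at some $x\in\mO$, and so $x\notin U$. Take $\chi\in C^\infty_c(\mO)$ with $0\leq\chi\leq1$ and $\chi(x)=1$. For $0<t<1$ let $v:=u+t\chi^2\nu$, so that
\[
Dv\ =\ (1-t\chi^2)Du+t\chi^2D(u+\nu)+2t\chi\,\nu\ot D\chi .
\]
Using the convexity of $|\cdot|^2$ and $Du:(\nu\ot D\chi)=0$, we obtain
\[
|Dv|^2\ \leq\ L^2-t\chi^2(L^2-\Lambda^2)+Ct^2\chi^2\quad\text{a.e.\ on }\Om.
\]
For small $t$ this shows that $v\in X_L$ and $x\in U$, a contradiction. This completes the proof of (i).

\smallskip\noindent\emph{Arbitrary variations.} Let $\mO$ be as in (ii), and suppose that $w=u+\phi$ has smaller energy than $u$ on $\mO$, where $\phi\in W^{1,\infty}_0(\mO)^N$. Choose a rational $\Lambda$ with $\|Dw\|_{L^\infty(\mO)}<\Lambda<L$. By \eqref{3.8}, $w\in X_L$, and the nonempty open set $G:=\{\phi\neq0\}$ lies in $U$. Let $V$ be a component of $U$ which meets $G$. By assumption $V\not\sub\overline G$. As $V$ is connected, it contains a boundary point $z$ of $\overline G$.

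Take $R>0$ with $\mB_{2R}(z)\Subset V$, and rational points
\[
p\in\mB_R(z)\cap G,\qquad q\in\mB_R(z)\setminus\overline G .
\]
For small rational $\rho,\delta>0$, the triple $(p,q,\rho)$ is admissible and $w$ satisfies \eqref{3.2}. Thus $u\in\mathcal F(p,q,\rho,\delta,\Lambda)$, which was excluded. This proves (ii).
\end{proof}

\begin{remark}[General Hamiltonians]\label{rem:H}
Parts (i) and (ii) of Theorem \ref{th1} hold for the functional $\esssup_\mO H(\cdot,Du)$ whenever $H(x,P)$ is convex in $P$ and both $H$ and $H_P$ are continuous. One sets $E:=H(\cdot,Du)$, and replaces $Du$ by $H_P(\cdot,Du)$ in \eqref{2.1}--\eqref{2.4} and in the definition of normal fields. Indeed, Lemma \ref{l0} then follows from
\begin{align*}
H(x,P+Q)\ &\geq\ H(x,P)+H_P(x,P):Q,\\
H(x,P+tQ)\ &=\ H(x,P)+tH_P(x,P):Q+o(t),
\end{align*}
the latter being uniform on compact sets. Lemmas \ref{l1}--\ref{l4} use no other property of the integrand. In particular, if also $H\in C^1$, then a $C^2$ map of any rank is a Rank-One Absolute Minimal exactly when $H_P(\cdot,Du)\,D\big(H(\cdot,Du)\big)=0$.

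In rank less than $n$, the convexity assumption cannot simply be dropped, although it is absent from \cite[Theorem 4(I)]{AK1}. Take $n=2$, $N=1$ and $H(x,P)=x_2+P_1-P_2^2$. Then $u=0$ solves the equation, and $H_P(\cdot,Du)=e_1$ has full rank. On the unit disc $u$ has energy $1$, whereas $t(1-|x|^2)$ has energy $\max_{|x|\leq1}(x_2-2tx_1-4t^2x_2^2)<1$ for small $t>0$.
\end{remark}

\end{document}
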